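# Exact uniqueness classes for the Black–Scholes equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekström and Tysk proved that the local volatility Black–Scholes equation has at most one solution that is $o(x)$ uniformly in time. We replace this condition by a necessary and sufficient one. For every continuous volatility $\sigma(x)>0$ and every growth bound $h$, uniqueness fails in the class $O(h)$ exactly when some convex function $k=O(h)$ passes a Feller explosion test. The same test decides the comparison principle for every time-dependent volatility comparable to $\sigma$. For time-dependent models with bubbles, we also recover solutions of linear growth from their slopes at infinity. Uniformity in time is needed only at the jumps of the expected stock price, and we show that it cannot be dropped there.

## 1. Setting and results

Let $\alpha$ be continuous and positive on $(0,\infty)\times[0,T]$. A *solution* with payoff $g$ is a function $v\in C([0,\infty)\times[0,T])\cap C^{2,1}((0,\infty)\times[0,T))$ satisfying
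$$v_t+\tfrac12\alpha^2v_{xx}=0,\qquad v(x,T)=g(x),\qquad v(0,t)=g(0).\tag{1}$$
A *null solution* has $g=0$. A *null subsolution* $w$ has the same regularity, satisfies $w_t+\frac12\alpha^2w_{xx}\ge0$, and is nonpositive at $t=T$ and at $x=0$.

For an arbitrary function $h:[1,\infty)\to(0,\infty]$, we write $v=O(h)$ if $|v(x,t)|\le Ch(x)$ for all large $x$ and all $t$.

For probabilistic statements we assume the hypothesis of [ET]:

**(H)** In addition, $\alpha$ is locally $\frac12$-Hölder in $x$.

Then $X$ solves $dX=\alpha(X,t)\,dW$, absorbed at $0$, and the *price* of $g$ is $E_{x,t}g(X_T)$.

### Previous results

**General $\alpha$.** Under (H), Ekström and Tysk proved that the price of a continuous payoff $g\ge0$ of at most linear growth is a solution [ET, Theorem 3.2]. They proved uniqueness among solutions that are $o(x)$ uniformly in $t$ [ET, Theorem 4.3]. They asked for a general description of when uniqueness holds. For later work on the regularity assumptions, see [CHSZ, R].

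**Linear growth.** For $\alpha=\sigma(x)$, Bayraktar and Xing [BX1] proved that uniqueness in $O(x)$ is equivalent to $\int^\infty x\sigma^{-2}dx=\infty$. By [DS], this is the condition for $X$ to be a martingale. Multifactor versions, again for linear growth in the stock price, are in [BKX, BX2].

**Bubbles.** For time-independent $\sigma$ with $\int^\infty x\sigma^{-2}dx<\infty$, Çetin [C] and Çetin–Larsen [CL] showed that prices are $o(x)$ before maturity. This condition, imposed locally uniformly in time, singles out the price.

**Faster growth.** For the heat equation, Tychonoff [Ty] constructed nonzero null solutions and Täcklind [Tä] found the exact uniqueness classes. There are many extensions under growth or structure conditions on the coefficients, for example [Z, S, KK, EKP, IM]. I know of no earlier necessary and sufficient condition covering arbitrary $\sigma$ and $h$.

### New results

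Call $k:[1,\infty)\to(0,\infty)$ a *gauge* if it is convex, nondecreasing and unbounded. Every gauge satisfies $k(x)\ge cx$ for some $c>0$. For continuous $\sigma:(0,\infty)\to(0,\infty)$, put
$$m=\frac2{\sigma^2},\qquad G_k(x)=k(x)^2\int_x^\infty\frac{dy}{k(y)^2},\qquad I(k)=\int_1^\infty G_k(x)\,m(x)\,dx .$$
The condition $I(k)<\infty$ is Feller's test for explosion of $dY=(\sigma^2k'/k)(Y)\,dt+\sigma(Y)\,dW$.

**Theorem 1.** For every such $\sigma$, every $h$ and every $T>0$, the following are equivalent.

- **(A)** $I(k)=\infty$ for every gauge $k=O(h)$.
- **(B)** For $\alpha=\sigma$, the only null solution in $O(h)$ is zero.
- **(C)** For every $\alpha$ with $\alpha(x,t)\le C\sigma(x)$ for large $x$, the *comparison principle* holds in $O(h)$: every null subsolution with $w^+=O(h)$ is nonpositive. In particular, (1) has at most one solution in $O(h)$.
- **(D)** The comparison principle holds in $O(h)$ for some $\alpha$ with $\alpha(x,t)\ge c\sigma(x)$ for large $x$, where $c>0$.

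If (A) fails, the null solutions in $O(h)$ for $\alpha=\sigma$ form an infinite-dimensional space.

The earlier criteria are special cases. If $\liminf h(x)/x=0$, no gauge is $O(h)$, and taking $\sigma=\max_t\alpha(\cdot,t)$ gives the uniqueness in [ET, Theorem 4.3]. If $h(x)=x$, every gauge in $O(h)$ is comparable to $x$, which gives the criterion of [BX1].

For regular data the test reduces to one integral.

**Corollary 2.** Suppose that, for large $x$, the function $h$ is finite, convex and $C^1$, with $h'>0$. Then (A) implies
$$\int^\infty\frac{h(x)}{\sigma^2(x)h'(x)}\,dx=\infty .\tag{2}$$
Conversely, (2) implies (A) if, for large $x$, we have $h'\le h^K$ for some $K>0$ and $\sigma h'/h$ is comparable to a nondecreasing function.

For example, in each row below uniqueness holds if and only if $p\le1$ (here $p\ge0$, $\beta<1$).

| $\sigma^2(x)$ for large $x$ | $\log h(x)$ |
|---|---|
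| $x^{2\beta}$ | $x^{2-2\beta}(\log x)^p$ |
| $x^2(\log x)^\beta$ | $(\log x)^{2-\beta}(\log\log x)^p$ |
| $x^2\log x$ | $\log x\,(\log\log x)^p$ |

The first row is of classical Täcklind type. The last is the borderline model discussed in [ET].

Corollary 2 also shows that, when $\sigma(x)/x$ is nondecreasing, the martingale property gives uniqueness for all polynomial growth. Without such a restriction, it gives nothing beyond linear growth:

**Corollary 3.** If $h(x)/x\to\infty$, there is a smooth $\sigma$ for which $X$ is a true martingale but uniqueness fails in $O(h)$.

In a uniqueness class, the solution is the price.

**Corollary 4.** Assume (H), (A), and $\alpha\le C\sigma$ for large $x$. Then every solution in $O(h)$ with payoff $g\ge0$ equals $E_{x,t}g(X_T)$.

In a bubble model uniqueness already fails in $O(x)$, so there we relax the uniformity in time instead. For $x>0$ and $t<T$, define the *loss measure* $\nu=\nu_{x,t}$ on $(t,T]$ by
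$$\nu((t,s])=x-E_{x,t}X_s .$$
Define the *slope* of $v$ at time $s$, when the limit exists, by
$$\gamma(s)=\begin{cases}\displaystyle\lim_{y\to\infty}v(y,s)/y,&\text{if }\nu(\{s\})=0,\\[4pt] \displaystyle\lim_{y\to\infty,\ r\uparrow s}v(y,r)/y,&\text{if }\nu(\{s\})>0.\end{cases}$$

**Theorem 5.** Assume (H).

1. If a solution $v=O(x)$ has a slope at $\nu_{x,t}$-almost every time, then
$$v(x,t)=E_{x,t}g(X_T)+\int_{(t,T]}\gamma\,d\nu_{x,t}.\tag{3}$$
2. Suppose $\alpha(x,t)/b(t)$ is nonincreasing in $t$ for some continuous $b>0$; for example, suppose $\partial_t\log\alpha$ is bounded above. Then no $\nu_{x,t}$ has atoms. Consequently, a solution $v=O(x)$ is the price as soon as $v(x,s)=o(x)$ for each fixed $s$ outside a countable set.
3. Suppose $\alpha\ge c\sigma$ for large $x$, where $\int^\infty x\sigma^{-2}dx<\infty$. Then the price of every payoff of linear growth is $o(x)$, locally uniformly in $t<T$.
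4. There is a locally Lipschitz $\alpha$, with $x^3\le\alpha^2\le x^6$ for $x\ge1$, that admits a nonzero null solution $0\le v\le x$ which is $o(x)$ locally uniformly in $t<T$.

Part 1 strengthens [ET, Theorem 4.3] under the same hypothesis on $\alpha$. Parts 2 and 3 extend the characterization of prices in [C, CL] to time-dependent models, and remove all uniformity in time. Part 4 shows that this characterization is false for general time-dependent models, even under the hypothesis of [ET, Theorem 4.1].

One case is not settled here. When (A) fails and $\alpha\ge c\sigma$ depends on time, we construct a nonnegative, nonzero null subsolution in $O(h)$. We do not claim a nonzero null solution in that case.

### Conventions

Finiteness of $I(k)$ is unchanged when $k$ or $\sigma$ is replaced by a function comparable to it on $[1,\infty)$. Since gauges tend to infinity, a gauge is $O(1+h)$ if and only if it is $O(h)$. Bounding $k$ below by a supporting line gives
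$$\int_x^\infty k^{-2}\le\frac1{k(x)k'(x)},\qquad\text{that is,}\qquad G_k\le\frac k{k'},\tag{4}$$
for either one-sided derivative.

In Sections 2 and 3 we reverse time, so the equation reads $v_t=\frac12\alpha^2v_{xx}$, with data at $t=0$. Clearly (C) implies (B) and (D). We prove that (A) implies (C), and that both (B) and (D) fail when (A) fails.

## 2. Proof that (A) implies (C)

Chaining estimates over growing intervals goes back to Täcklind; see also [G]. Here the intervals are chosen by contact with eigenfunctions, which makes the method exact.

Replacing $\sigma$ by $\max(\sigma,\max_t\alpha)$, we may assume $\alpha\le\sigma$ everywhere. For $\lambda>0$, define $\psi_\lambda$ by
$$\psi_\lambda''=\lambda m\psi_\lambda\ \text{ on }[1,\infty),\qquad\psi_\lambda(1)=1,\qquad\psi_\lambda'(1)=0,$$
and put $\psi_\lambda=1$ on $[0,1]$. Each $\psi_\lambda$ is a gauge. Set
$$A_\lambda(x)=\psi_\lambda(x)^{-2}\int_1^x\psi_\lambda^2m .$$
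By Fubini's theorem, $I(\psi_\lambda)=\int_1^\infty A_\lambda$.

**Lemma 6.**

1. If $\mu>\lambda$, then $\psi_\mu/\psi_\lambda$ is strictly increasing on $[1,\infty)$.
2. If $1\le x<y$, then $\psi_\lambda(y)/\psi_\lambda(x)\to\infty$ as $\lambda\to\infty$.
3. $\big(\log(\psi_{4\lambda}/\psi_{2\lambda})\big)'\ge\lambda A_\lambda/4$ on $(1,\infty)$.

*Proof.* Fix $x>1$ and regard $f_\lambda=\psi_\lambda/\psi_\lambda(x)$ as an element of $L^2([1,x],m\,dy)$. Integrating the derivative of the Wronskian gives
$$\big(\log(\psi_\mu/\psi_\lambda)\big)'(x)=(\mu-\lambda)\langle f_\mu,f_\lambda\rangle.\tag{5}$$
This proves part 1. Part 2 follows from
$$\psi_\lambda(y)\ge\psi_\lambda(x)\Big(1+\lambda\int_x^y(y-\xi)m(\xi)\,d\xi\Big).$$

For part 3, let $d=f_\lambda-f_{2\lambda}$. Then $d''=\lambda m(2d-f_\lambda)$ and $d'(1)=d(x)=0$. Since $\int_1^x dd''\le0$, we get $2\|d\|^2\le\langle d,f_\lambda\rangle$, so $\|d\|\le\frac12\|f_\lambda\|$. Hence
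$$\langle f_{2\lambda},f_\lambda\rangle\ge\tfrac12\|f_\lambda\|^2,\qquad\|f_{2\lambda}\|\ge\tfrac12\|f_\lambda\|.$$
Apply the first inequality with $2\lambda$ in place of $\lambda$, and then the second:
$$2\lambda\langle f_{4\lambda},f_{2\lambda}\rangle\ge\lambda\|f_{2\lambda}\|^2\ge\tfrac\lambda4A_\lambda(x).$$
By (5), this is part 3. ∎

Let $w$ be a null subsolution with $w^+=O(h)$.

**Lemma 7.** Let $R\ge1$, $c>0$ and $U(x,t)=ce^{\lambda t}\psi_\lambda(x)$. If $w\le U$ on $\{R\}\times[0,T]$, then $w\le U$ on $[0,R]\times[0,T]$.

*Proof.* Otherwise, for small $\varepsilon>0$, the function $w-U-\varepsilon t$ has a positive maximum at a point with $0<x<R$ and $t>0$. At that point $w_t\ge U_t+\varepsilon$ and $w_{xx}\le U_{xx}$. If $x=1$, we use the right second derivative, which is legitimate because $U$ is $C^1$. But then
$$w_t\le\tfrac12\alpha^2w_{xx}\le\tfrac12\alpha^2U_{xx}\le U_t,$$
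a contradiction. ∎

Put $M(x)=1+\max_tw^+(x,t)$, a continuous function. By (A), every gauge $k=O(M)$ has $I(k)=\infty$.

**Step 1: reduction.** Suppose $\psi_\lambda/M$ is unbounded for some $\lambda$. Apply Lemma 7 with $c=M(R)/\psi_\lambda(R)$, along a sequence $R\to\infty$ for which $c\to0$. This gives $w\le0$.

We may therefore assume $\psi_\lambda=O(M)$ for every $\lambda$. Then $\int_1^\infty A_\lambda=\infty$, and Lemma 6(3) gives $\psi_{4\lambda}/\psi_{2\lambda}\to\infty$. Consequently $\psi_\lambda/M\to0$ at infinity for every $\lambda$.

**Step 2: a gauge below $M$.** For $i\ge0$, let $\Psi_i=\psi_{2^i}$, and let $R_i$ maximize $\Psi_i/M$ on $[1,\infty)$. Lemma 6(1) gives $R_i\le R_{i+1}$.

Moreover, $R_i\to\infty$. Indeed, if $R_i\le L$ for all $i$, then
$$\Psi_i(L+1)/M(L+1)\le\Psi_i(R_i)/M(R_i)\le\Psi_i(L),$$
contradicting Lemma 6(2).

Let $k$ be the continuous function that equals $\Psi_0$ on $[1,R_0]$ and is a constant multiple of $\Psi_i$ on each $B_i=[R_i,R_{i+1}]$. By (5), its derivative jumps upward at the junctions, so $k$ is a gauge. On $B_i$, the ratio $k/M$ is at most its value at $R_i$. Thus $k=O(M)$, and so $I(k)=\infty$.

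On a nondegenerate $B_i$,
$$2^i\int_{B_i}k^2m=\int_{B_i}kk''\le(kk')(R_{i+1}-).$$
Split the integral defining $G_k$ at $R_{i+1}$. Fubini's theorem and (4) give
$$\int_{B_i}G_km\le\int_{B_i}A_{2^i}+\Big(\int_{B_i}k^2m\Big)\int_{R_{i+1}}^\infty k^{-2}\le\int_{B_i}A_{2^i}+2^{-i}.$$
Therefore
$$\sum_i\int_{B_i}A_{2^i}=\infty.\tag{6}$$

**Step 3: iteration.** Define
$$\delta_i=2^{-i-2}\log\frac{(\Psi_{i+2}/M)(R_{i+1})}{(\Psi_{i+2}/M)(R_i)}.$$
Since $R_{i+1}$ maximizes $\Psi_{i+1}/M$, Lemma 6(3) gives
$$\delta_i\ge2^{-i-2}\Big[\log\frac{\Psi_{i+2}}{\Psi_{i+1}}\Big]_{R_i}^{R_{i+1}}\ge\frac1{16}\int_{B_i}A_{2^i}.$$
By (6), $\sum_i\delta_i=\infty$.

Let $\mathcal P(i,s)$ be the statement
$$w(R_i,t)\le M(R_i)\exp\big(2^{i+1}(t-s)\big)\quad\text{for all }t\in[0,T].$$
If $\mathcal P(i+1,s)$ holds, Lemma 7 with $\lambda=2^{i+2}$ and $R=R_{i+1}$ gives
$$w(R_i,t)\le M(R_i)\exp\big(2^{i+2}(t-s-\delta_i)\big).$$
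Since also $w\le M$, and $\min(1,z)\le\sqrt z$, we obtain $\mathcal P(i,s+\delta_i)$.

The statement $\mathcal P(N,0)$ is true for every $N$. Hence $\mathcal P(i,\delta_i+\dots+\delta_{N-1})$ holds for all $N>i$. Letting $N\to\infty$ gives $w(R_i,\cdot)\le0$. Lemma 7 with $c\downarrow0$ then gives $w\le0$ on $[0,R_i]\times[0,T]$. Since $R_i\to\infty$, this proves (C). ∎

## 3. Null solutions when (A) fails

Let $k=O(h)$ be a gauge with $I(k)<\infty$. Replace $k$ by $\max(k,k(2))$, interpolate linearly on a fine locally finite grid, round off the corners, and rescale. This gives a comparable gauge, so we may assume
$$k\in C^2,\qquad k(1)=1,\qquad k'(1)=0.$$
Put $V=k''/k\ge0$.

As in Tychonoff's example, we solve the equation in the $x$ direction, from data on $x=1$. The task is to choose these data so that the solution stays below a multiple of $k$.

We use one elementary fact repeatedly. If $y''=qy$ with $\operatorname{Re}q\ge0$, then $|y|$ is convex. Indeed, $|y|''\ge(\operatorname{Re}q)|y|$ where $y\ne0$, and the zeros of $y$ are minima of $|y|$.

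Throughout this section, $\operatorname{Re}z>0$.

**Step 1: the boundary at zero.** For $0<\varepsilon<1$, solve $y''=zmy$ with $y(\varepsilon)=0$ and $y'(\varepsilon)=1$. Convexity of $|y|$ gives $y(1)\neq0$. The function $\varphi^\varepsilon=y/y(1)$ is holomorphic in $z$, and by convexity
$$|\varphi^\varepsilon(x)|\le x,\qquad|\varphi^{\varepsilon'}(x)-\varphi^\varepsilon(x)|\le\varepsilon\qquad(\varepsilon'<\varepsilon\le x\le1).$$
Taylor's formula on $[\frac12,1]$ now shows that $(\varphi^\varepsilon)'(1)$ converges locally uniformly in $z$, as $\varepsilon\downarrow0$, to a holomorphic function $\rho(z)$.

Let $\varphi_z$ solve $\varphi''=zm\varphi$ on $(0,\infty)$, with $\varphi_z(1)=1$ and $\varphi_z'(1)=\rho(z)$. Then $|\varphi_z(x)|\le x$ on $(0,1]$. Equality holds at $x=1$, so $\operatorname{Re}\rho(z)\ge1$.

**Step 2: adding the potential $V$ increases the modulus.** For $s\in[0,1]$, let $y_s$ solve
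$$y''=(sV+zm)y\ \text{ on }[1,\infty),\qquad y(1)=1,\qquad y'(1)=\rho(z).$$
Thus $y_0=\varphi_z$. The function $|y_s|$ is convex with positive initial slope. Hence $y_s$ has no zeros and $\operatorname{Re}(y_s'/y_s)>0$.

Fix $R>1$, and let $\chi$ solve the same differential equation with $\chi(R)=0$ and $\chi'(R)=-1$. Convexity of $|\chi|$ gives $\chi\ne0$ and $\operatorname{Re}(\chi'/\chi)<0$ on $[1,R)$. The Wronskian $y_s'\chi-y_s\chi'$ is constant and equals $y_s(R)$. Variation of constants gives $\partial_sy_s(R)=\int_1^RVy_s\chi$. Therefore
$$\partial_s\log|y_s(R)|=\int_1^RV\,\operatorname{Re}\frac1{y_s'/y_s-\chi'/\chi}\,dx\ge0.$$
It follows that
$$|\varphi_z|\le|y_1|\quad\text{on }[1,\infty).\tag{7}$$

**Step 3: normalization at infinity.** The function $f_z=y_1/k$ satisfies
$$(k^2f_z')'=zmk^2f_z,\qquad f_z(1)=1,\qquad f_z'(1)=\rho(z).$$
The quantity $k^2\operatorname{Re}(f_z'\overline{f_z})$ is positive at $1$, and its derivative is $k^2|f_z'|^2+(\operatorname{Re}z)mk^2|f_z|^2\ge0$. So $|f_z|$ is increasing. Also,
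$$f_z(x)=1+\rho(z)\int_1^xk^{-2}+z\int_1^x\Big(k(\xi)^2\int_\xi^xk^{-2}\Big)f_z(\xi)m(\xi)\,d\xi.$$
The expression in parentheses is at most $G_k(\xi)$. Gronwall's inequality gives
$$|f_z(x)|\le\Big(1+|\rho(z)|\int_1^\infty k^{-2}\Big)e^{|z|I(k)}.$$
By dominated convergence, $F(z)=\lim_{x\to\infty}f_z(x)$ exists. It is holomorphic by Vitali's theorem, and $|F(z)|\ge|f_z(x)|\ge1$.

Extend $k$ by $k(x)=x$ on $[0,1]$. Step 1 and (7) give the key bound
$$\left|\frac{\varphi_z(x)}{F(z)}\right|\le k(x)\qquad(x>0,\ \operatorname{Re}z>0).\tag{8}$$

**Step 4: (B) fails.** For $t\in\mathbb R$, define
$$v(x,t)=\frac1{2\pi i}\int_{\operatorname{Re}z=1}e^{zt}\,\frac{\varphi_z(x)}{z^3F(z)}\,dz.$$
By (8), $|v(x,t)|\le Ce^tk(x)$. In particular, $v$ extends continuously by $0$ to $x=0$. It is real, by conjugation symmetry.

By (8) and the differential equation, the first two $x$-derivatives of $\varphi_z/F(z)$ are $O(|z|)$ on the contour, locally uniformly in $x>0$. We may therefore differentiate under the integral, and obtain $v\in C^{2,1}$ and $v_{xx}=mv_t$.

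For $t\le0$, moving the contour to the right and using (8) shows that $v=0$. By injectivity of the Fourier transform, $v(1,\cdot)\not\equiv0$. After a translation in time, we may assume
$$\inf\{t:v(\cdot,t)\not\equiv0\}=0.$$
Then $v$ is a nonzero null solution on $[0,T]$, and $v=O(h)$. Its translates $v(x,t-s)$, for $0\le s<T$, are null solutions whose supports begin at different times. They are therefore linearly independent.

**Step 5: (D) fails.** Let $\alpha\ge c\sigma$ for large $x$. Replacing $\sigma$ by $\min(\sigma,\min_t\alpha)$, assume $\alpha\ge\sigma$ everywhere, and construct $v$ as above. Put
$$\Lambda(r)=\sqrt{1+r^2}-1,\qquad w(x,t)=\int_0^t\Lambda(v(x,s))\,ds.$$
Then $w$ is nonnegative, nonzero and $O(h)$, with zero initial and boundary data. Since $\Lambda$ is convex,
$$w_{xx}\ge\int_0^t\Lambda'(v)\,m\,v_s\,ds=m\Lambda(v)=mw_t\ge0.$$
Hence $\frac12\alpha^2w_{xx}\ge w_t$, and the comparison principle fails. This completes the proof of Theorem 1. ∎

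## 4. Proofs of the corollaries

We return to the original direction of time.

**Proof of Corollary 2.** Extend $h$ from a half-line to a gauge. If (2) fails, then (4) gives $I(h)<\infty$, so (A) fails.

For the converse, put $q=h'/h$. On some half-line $[x_0,\infty)$, the function $m/q^2$ is comparable to a positive nonincreasing function $\omega$. Suppose that a gauge $k=O(h)$ has $I(k)<\infty$, and let $\Phi(x)=\int_x^\infty k^{-2}$. After enlarging $x_0$,
$$\Phi(x)\ge c\int_x^\infty h'h^{-K-2}=c'h(x)^{-K-1}\qquad(x\ge x_0).$$
Since $1/G_k=-\Phi'/\Phi$, this gives
$$\int_{x_0}^x\frac1{G_k}\le(K+1)\int_{x_0}^xq+C.$$
Put $S(R)=\int_{x_0}^R\omega q$. The superlevel sets of $\omega$ in $[x_0,R]$ are intervals starting at $x_0$. Integrating the last inequality over the levels gives
$$\int_{x_0}^R\frac\omega{G_k}\le(K+1)S(R)+C\omega(x_0).$$
By the Cauchy–Schwarz inequality,
$$S(R)^2\le\Big(\int_{x_0}^R\omega q^2G_k\Big)\Big(\int_{x_0}^R\frac\omega{G_k}\Big)\le C'I(k)\,(S(R)+1).$$
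Thus $S$ is bounded. Since $\omega q$ is comparable to $m/q$, (2) fails. ∎

**Proof of Corollary 3.** Choose $x_1\ge2$ and $x_{n+1}\ge3x_n$ such that $h(x)\ge(n!)^2x$ for $x\ge x_n$. Let $k$ be continuous, equal to $x$ on $[1,x_1]$, and linear with slope $(n!)^2$ on $[x_n,x_{n+1}]$.

Then $k$ is a gauge, $k=O(h)$, and $k/k'\le x$. On $J_n=(x_n,x_n+x_n/n^2)$ we have the better bound $k/k'\le2x_n/n^2$.

Take $m=x^{-3}+\sum_nb_n$, where $b_n\ge0$ is smooth, supported in $J_n$, and has integral $1/x_n$. Then $\int_1^\infty xm\,dx=\infty$, so $X$ is a martingale by [DS]. But (4) gives $I(k)\le1+\sum_n2/n^2<\infty$. Theorem 1 applies. ∎

We will use the following consequence of interior Schauder estimates, exactly as in the proof of [ET, Theorem 3.2].

**(S)** Under (H), a locally bounded monotone limit of solutions of the differential equation in (1) is $C^{2,1}$ and solves that equation for $x>0$, $t<T$.

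**Proof of Corollary 4.** Let $v=O(h)$ be a solution, and let $u_n$ be the price of $g\wedge n$. By [ET, Theorem 3.2], $u_n$ is a bounded solution. Applying (C) to $u_n-v$, with the bound $1+h$, gives $u_n\le v$.

The price $u=\lim u_n$ satisfies the differential equation by (S). Since $u_n\le u\le v$, it takes its terminal and boundary values continuously. Thus $v-u$ is a null solution in $O(h)$, and it vanishes by (C). ∎

## 5. Proof of Theorem 5

Fix $x>0$ and $t<T$, and extend $\alpha$ constantly in time beyond $T$. For $n>x$, let $\tau_n$ be the hitting time of $n$.

We use the Föllmer measure $Q$ [F, CFR]. It is a law on paths with lifetime $\zeta=\lim\tau_n$, and it has density $X_{\tau_n\wedge s}/x$ with respect to $P_{x,t}$ on $\mathcal F_{\tau_n\wedge s}$. Under $Q$, the process $X$ is positive and satisfies
$$dX=\frac{\alpha^2}X\,ds+\alpha\,dW^Q\qquad\text{before }\zeta.$$
The process $1/X$ is a positive local martingale on $[t,\zeta)$, so it converges. Hence $X_r\to\infty$ as $r\uparrow\zeta$ on $\{\zeta<\infty\}$. Moreover,
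$$E_{x,t}X_s=\lim_nE_{x,t}[X_s;\tau_n>s]=xQ(\zeta>s).$$
Thus $\nu=xQ(\zeta\in\cdot)$ on $(t,T]$.

### Part 1

Put $N_r=v(X_r,r)/X_r$. Itô's formula and localization give
$$v(x,t)=E_{x,t}[g(X_T);\tau_n>T]+xE^Q[N_{\tau_n};\tau_n\le T].$$
By Itô's formula, $N$ is a continuous $Q$-local martingale on $[t,\zeta\wedge T)$. On $\{\zeta\le T\}$ its paths are bounded, because $v=O(x)$ and each path of $X$ stays away from $0$. Being a time-changed Brownian motion, $N$ converges almost surely on this event to a limit $Z$.

The variables $N_{\tau_n}$ are uniformly bounded, so dominated convergence gives
$$v(x,t)=E_{x,t}g(X_T)+xE^Q[Z;\zeta\le T].$$
It remains to prove that $Z=\gamma(\zeta)$ almost surely on $\{\zeta\le T\}$. When $\zeta$ is an atom of $\nu$, this follows from the definition of $\gamma$.

Suppose that, with positive probability, $\zeta\le T$ is not an atom and $Z>\gamma(\zeta)$. Then there are rationals $c$ and $r_0>t$ for which the event
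$$B=\big\{r_0<\zeta\le T,\ \ \nu(\{\zeta\})=0,\ \ \gamma(\zeta)<c,\ \ N_r\ge c\text{ for all }r\in[r_0,\zeta)\big\}$$
has positive probability. By Egorov's theorem we may shrink $B$, keeping $Q(B)>0$, so that
$$\inf\{X_r:\ t\vee(\zeta-1/j)\le r<\zeta\}\to\infty\quad\text{as }j\to\infty,\text{ uniformly on }B.\tag{9}$$

The set $\zeta(B)$ contains no atoms of $\nu$, so it is uncountable. A set of reals has only countably many points that are isolated from the right. Hence there are $s\in\zeta(B)$ and paths $\omega_j\in B$ such that $\zeta(\omega_j)$ decreases strictly to $s$.

Put $y_j=X_s(\omega_j)$. By (9), $y_j\to\infty$. Since $r_0<s<\zeta(\omega_j)$,
$$v(y_j,s)/y_j=N_s(\omega_j)\ge c>\gamma(s).$$
This contradicts the definition of $\gamma(s)$. The same argument applied to $-v$ excludes $Z<\gamma(\zeta)$, and (3) follows.

### Part 2

The deterministic time change $t\mapsto\int_0^tb^2$ reduces the claim to the case where $\alpha$ is nonincreasing in $t$.

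By [ET, Theorem 5.1], the price of a nonnegative concave payoff decreases when the volatility increases. Apply this to $g(x)=x$ and the volatilities $\alpha(\cdot,\cdot+\delta)\le\alpha$. For $t<s\le T$ and small $\delta>0$,
$$E_{x,t}X_s\le E_{x,t}X_{s-\delta}\le E_{x,t+\delta}X_s,$$
where the first inequality is the supermartingale property. By the continuity in [ET, Theorem 3.2], the right side tends to $E_{x,t}X_s$ as $\delta\downarrow0$. Hence $\nu(\{s\})=0$.

The last assertion of part 2 follows from (3), since $\gamma=0$ $\nu$-almost everywhere.

### Part 3

We may assume $\alpha\ge\sigma$ on $[1,\infty)$. Define
$$\theta(y)=\int_y^\infty z^{-2}\int_1^z\xi^2m(\xi)\,d\xi\,dz.$$
Then $\theta(1)=\int_1^\infty\xi m(\xi)\,d\xi<\infty$ and $\theta(y)\downarrow0$. Also,
$$\tfrac12\alpha^2\big(\theta''+2\theta'/y\big)=-\tfrac12\alpha^2m\le-1.$$

Let $x>1$, and let $\eta$ be the hitting time of $1$. Itô's formula gives $E^Q[\zeta\wedge\eta\wedge T-t]\le\theta(x)$. Since $1/X$ is a positive supermartingale, $Q(\eta<\zeta)\le1/x$. By Markov's inequality, for $t<s\le T$,
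$$E_{x,t}X_s=xQ(\zeta>s)\le1+\frac{x\theta(x)}{s-t}.\tag{10}$$
This proves part 3.

### Part 4

Take $T=1$ and
$$\alpha^2(x,t)=x^2\max\Big(x,\ \frac1{\max(x^{-4},1-t)}\Big).$$
Then $\alpha$ is locally Lipschitz, and $x^3\le\alpha^2\le x^6$ for $x\ge1$.

Use the clock $r=-\log(1-t)$ and put $Y=\log X$. In the wedge $r/4<Y<r$ we have $\alpha^2=X^2/(1-t)$. So, under $Q$ and until it leaves the wedge, $Y$ is a Brownian motion with drift $\frac12$ in the clock $r$.

Start at $r=2$, $Y=1$. A Brownian motion $\widetilde W$ satisfies $|\widetilde W_r-\widetilde W_2|<r/4$ for all $r\ge2$ with positive probability. On this event $Y$ stays in the wedge forever, which means that $\zeta=1$. Thus the loss measure for this starting point has an atom at $1$.

Set $v(x,1)=0$, and for $t<1$ define
$$v(x,t)=\lim_{s\uparrow1}E_{x,t}X_s-E_{x,t}X_1.$$
For $x>0$ this equals $\nu_{x,t}(\{1\})$, so $v\not\equiv0$. By [ET, Theorem 3.2] and (S), $v$ solves the differential equation. Moreover,
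$$0\le v(x,t)\le x-E_{x,t}X_1.$$
The right side is continuous and vanishes at $t=1$ and at $x=0$. Hence $v$ is a null solution with $0\le v\le x$.

Finally, apply (10) with $\sigma^2=x^3$ and $s=(1+t)/2$. For $x>1$ this gives
$$v(x,t)\le1+\frac{2x\theta(x)}{1-t},$$
which is $o(x)$ locally uniformly in $t<1$. ∎
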